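\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.18in]{geometry}
\usepackage{amssymb,amsmath,cite}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Cps}{\mathbb C_{\rm ps}}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}

\begin{document}

\title[Gradient concentration by a single iteration]{Gradient concentration between nearly touching elastic cavities by a single iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

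\begin{abstract}
We give a short proof of the theorem of Li and Zhang on the sharp rate of gradient and strain concentration between two nearly touching traction-free cavities in three-dimensional isotropic elasticity. One compactness lemma for thin layers leads to one iteration. It treats stretching and bending alike, and it gives both the energy decay at the contact point and the pointwise bounds up to the cavity faces. Started from a Runge approximation, it also shows that a fixed smooth load attains the rate for every small gap. No reduced equation has to be solved at positive gap. The proof needs only $C^{2,\gamma}$ cavities, whereas the original theorem assumes a $C^5$ gap profile.
\end{abstract}

\maketitle

\section{Introduction and main result}

When two traction-free cavities in an elastic solid are a distance $\eps$ apart, the strain in the ligament between them can become unbounded as $\eps\to0$. Li and Zhang \cite[Theorem~1.1]{LZ26} recently found the sharp rate in three dimensions, for convex cavities of revolution that are mirror images of each other. The exponent depends on Poisson's ratio $\nu$, and the mode responsible for it changes at $\nu=1/5$.

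We give a simpler proof of the whole of that theorem: the gradient bound up to the faces, the improved bound for the bending strain, and the lower bound under a fixed load. The proof also removes the assumption that the gap profile be of class $C^5$. The results of \cite{LZ26} on inclusions of finite stiffness are not considered here.

\subsection{Background and motivation}

The scalar model of the problem concerns two insulators. In dimensions at least three, Li and Yang \cite{LY23} showed that the gradient grows more slowly than $\eps^{-1/2}$, and Dong, Li, and Yang \cite{DLY25} found the optimal exponent for balls. For general convex insulators, Dong, Li, and Yang \cite{DLY24} compared the averaged equation with its version at contact, with an arbitrarily small loss in the exponent. Li and Zhao \cite{LZ24} removed the loss by an argument that uses the maximum principle. We refer to \cite{DY26} for a survey, and to \cite[Section~1.1]{LZ26} for earlier formal and numerical work on elastic ligaments.

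In elasticity there is no maximum principle, the ligament can bend, and the strain does not determine the rotation. The proof in \cite[Sections~3--7 and Appendix~A]{LZ26}, the only one known to us, meets these difficulties in three stages. It first derives pointwise estimates on thin layers by repeated tangential differentiation, once for stretching and once, through a commutator calculus, for bending. (Earlier interior estimates for thin bodies are due to John \cite{John65} and Monneau \cite{Mon02}.) It then analyzes the reduced equations at positive gap, with a Wronskian identity for the radial mode, a weighted estimate in angular order two, and two Liouville arguments for the remaining modes. Finally, it obtains the lower bound from a dual solution of infinite energy. We replace the first two stages by Proposition~\ref{prop:iteration}, and the third by the same proposition together with an approximation at one fixed scale.

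\subsection{The cavity theorem}

Write $x=(x',z)$, $r=|x'|$, and $\mathsf R=\diag(1,1,-1)$. Let $\mathcal D_+^0\Subset B_L\subset\R^3$ be a strictly convex body of revolution about the $z$ axis, of class $C^{2,\gamma}$ with $0<\gamma<1$. Suppose that it lies above the plane $z=0$ and touches this plane only at the origin. Near the origin its boundary is a graph $z=g(x')/2$, and we assume $D^2g(0)=2\kappa I_2$ with $\kappa>0$. Put
\[
 \mathcal D_+^\eps=\mathcal D_+^0+\tfrac\eps2e_3,\qquad
 \mathcal D_-^\eps=\mathsf R\mathcal D_+^\eps,\qquad
 M_\eps=B_L\setminus\overline{\mathcal D_+^\eps\cup\mathcal D_-^\eps}.
\]
The width of the gap and the neck of radius $\rho$ are
\[
 \delta=\eps+g(x'),\qquad G_\eps(\rho)=\{r<\rho,\ |z|<\delta/2\}.
\]

Let $\bC E=2\mu E+\lambda(\tr E)I_3$, with $\mu>0$ and $3\lambda+2\mu>0$, and let $e(u)$ be the symmetric part of $\nabla u$. Given $\varphi\in C^{2,\gamma}(\partial B_L;\R^3)$, the cavity solution $u=u_\eps\in H^1(M_\eps;\R^3)$ has trace $\varphi$ on $\partial B_L$ and satisfies
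\[
 \int_{M_\eps}\bC e(u):e(\psi)=0\qquad\text{for all }\psi\in H^1(M_\eps;\R^3)\text{ vanishing on }\partial B_L .
\]
Its even and odd parts are $u^\pm(x)=\frac12(u(x)\pm\mathsf Ru(\mathsf Rx))$. With $\nu=\lambda/(2\lambda+2\mu)\in(-1,1/2)$, set
\[
 q_0=\sqrt{2-2\nu},\qquad q_2=\sqrt{7-\nu-\sqrt{\nu^2-30\nu+33}},\qquad
 q=\min\{q_0,q_2\},\qquad\beta_\nu=1-\frac q2 .
\]

\begin{theorem}[The sharp rate for $C^{2,\gamma}$ cavities]\label{thm:main}
We have $1-\sqrt{2/5}\le\beta_\nu<1$, and the following hold for all sufficiently small $\eps>0$.

\smallskip
\emph{(i) Upper bound.} Fix a sufficiently small $r_0>0$. There is a constant $C$, independent of $\eps$ and $\varphi$, such that on the closure of $G_\eps(r_0)$
\begin{equation}\label{eq:upper}
 |\nabla u|+\frac{|e(u^-)|}{\sqrt{\eps/\kappa}+r}\le C\|\varphi\|_{C^{2,\gamma}}(\eps/\kappa+r^2)^{-\beta_\nu},
\end{equation}
while $|\nabla u|\le C\|\varphi\|_{C^{2,\gamma}}$ in the rest of $M_\eps$.

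\smallskip
\emph{(ii) Lower bound.} There exist $\varphi_*\in C^\infty(\partial B_L;\R^3)$ and $c,C_*>0$, all independent of $\eps$, such that the solution with trace $\varphi_*$ obeys
\begin{equation}\label{eq:lower}
 \|e(u)\|_{L^\infty(G_\eps(C_*\sqrt{\eps/\kappa}))}\ge c\,\eps^{-\beta_\nu}.
\end{equation}
If $\nu\le1/5$, one can take $\varphi_*$ even and of angular order two. If $\nu\ge1/5$, one can take it in the radial sector, that is, even, axisymmetric, and without azimuthal component.
\end{theorem}

For $g\in C^5$ this is \cite[Theorem~1.1]{LZ26}.

\subsection{Proof strategy}

Take $\kappa=1$. Three lengths are involved: the outer scale $1$, the lateral scale $d=\sqrt\eps+r$, and the thickness $\delta\asymp d^2$. On a patch of radius $\rho$ centered on the axis, the neck is close to the contact neck, with relative error $\rho^\gamma+(\sqrt\eps/\rho)^q$. On a patch of radius $\rho<d$ centered anywhere, it is close to a thin flat plate, with relative error $\rho/d+\delta/\rho$. \emph{Both errors are summable over geometric sequences of radii}, the first from $1$ down to $\sqrt\eps$ and the second from $d$ down to $\delta$.

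In either range we compare the solution with a finite-dimensional space of explicit fields: the leading membrane modes in the first, and uniform stretching or bending in the second. Compactness shows that the distance from this space contracts from one radius to the next, up to the summable error. Hence a solution that is close to an explicit field at the largest radius stays close to it at all radii in the range (Proposition~\ref{prop:iteration}). Comparison with the zero field gives the upper bound, with no loss in the exponent. Comparison with a leading mode gives the lower bound, once a load is found that produces this mode at one fixed radius.

The tools are classical. The iteration is of Campanato type and uses the compactness method of Avellaneda and Lin \cite{AL87} and Caffarelli \cite{Caf89}. The rescaling and the plate limit go back to Ciarlet and Destuynder \cite{CD79}; see also \cite[Corollary~6.3]{LZ26}. Lemma~\ref{lem:core} is Widman's hole filling \cite{Wid71}, and Proposition~\ref{prop:runge} follows the duality proof of the Runge property by Lax \cite{Lax56} and Malgrange \cite{Mal56}. From \cite{LZ26} we take the indicial polynomials, the form of the equilibrated stress \eqref{eq:Sigma}, and the use of unique continuation to find the load. The cutoff in Lemma~\ref{lem:cutoff} modifies one in their appendix. All of these are proved below, and no statement of \cite{LZ26} is assumed.

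\section{Korn's inequality and compactness on thin layers}

An anisotropic change of variables turns a thin patch of the neck into a domain of unit size. There the ordinary Korn inequality applies, and stretching and bending can be handled together.

\subsection{Normalization and estimates away from contact}

A dilation by the factor $\kappa$ reduces the theorem to $\kappa=1$. Put $H=\eps+r^2$ and $d=\sqrt\eps+r$. For $r$ less than a fixed small $r_1$,
\begin{equation}\label{eq:gap}
 \delta=H+O(r^{2+\gamma}),\qquad|\nabla\delta|\le Cr,\qquad|D^2\delta|\le C,\qquad\delta\asymp H\asymp d^2 .
\end{equation}
We allow $\eps=0$ in the geometric notation. Primes denote horizontal components or blocks, and differential operators acting on functions of two variables are the planar ones. We write $B'_\rho$ for a planar disk and $A_\rho=\{\rho<r<2\rho\}$ for a planar annulus. For a symmetric $2\times2$ matrix $Y$ put
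\[
 \sS Y=\diag(Y,-\eta\tr Y),\qquad\eta=\frac\nu{1-\nu},\qquad
 \Cps Y=\frac{2\mu}{1-\nu}\bigl((1-\nu)Y+\nu(\tr Y)I_2\bigr).
\]
A symmetric $3\times3$ matrix $E$ satisfies $(\bC E)e_3=0$ exactly when $E=\sS E'$, and then $\bC E=\diag(\Cps E',0)$.

We use two standard estimates.
\begin{enumerate}
\item[(K)] If $\Omega$ is a bi-Lipschitz image of a fixed bounded Lipschitz domain, then each $U\in H^1(\Omega;\R^3)$ has a rigid motion $\mathfrak r$ with $\|U-\mathfrak r\|_{H^1}\le C\|e(U)\|_{L^2}$. The constant depends only on the fixed domain and the bi-Lipschitz constant, because such images are John domains with uniform constants \cite{DRS10}.
\item[(S)] Let $u$ solve the Lam\'e system in a ball, or on one side of a $C^{2,\gamma}$ graph in a ball, with zero traction or Dirichlet data $\varphi$ on the graph. In the concentric ball of half the radius, $\nabla u$ is continuous up to the graph and bounded by $C(\|u\|_{H^1}+\|\varphi\|_{C^{2,\gamma}})$, the last term being absent in the interior and traction cases. Here $C$ depends only on $\bC$, the radius, and the $C^{2,\gamma}$ norm of the graph \cite{ADN64}.
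\end{enumerate}
We also use interior regularity for elliptic systems with smooth coefficients, and the analyticity of solutions of the Lam\'e system.

For fixed small $\tau$ and all small $\eps\ge0$, the domains $M_\eps\setminus\overline{G_\eps(\tau)}$ are uniformly bi-Lipschitz equivalent. By (K) and the trace theorem,
\begin{equation}\label{eq:anchored}
 \|\psi\|_{H^1(M_\eps\setminus\overline{G_\eps(\tau)})}\le C_\tau\|e(\psi)\|_{L^2(M_\eps)}\qquad\text{if }\psi=0\text{ on }\partial B_L .
\end{equation}
Let $\widehat\varphi$ be an extension of $\varphi$ supported in a fixed thin collar of $\partial B_L$. Testing with $u-\widehat\varphi$, and then using \eqref{eq:anchored} and (S), we get
\begin{equation}\label{eq:outer}
 \|e(u)\|_{L^2(M_\eps)}\le C\|\varphi\|_{C^{2,\gamma}},\qquad
 \sup_{M_\eps\setminus G_\eps(\tau)}|\nabla u|\le C_\tau\|\varphi\|_{C^{2,\gamma}} .
\end{equation}
By symmetry $u^+$ and $u^-$ are themselves cavity solutions.

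\subsection{Rescaling and cutoffs}

For a planar domain $D$ let $G(D)=\{x'\in D,\ |z|<\delta/2\}$. A \emph{test field} on $P=G(D)$ is an $H^1$ displacement that vanishes near the lateral boundary; it is unrestricted on the two faces. The \emph{residual} $\res(f;P)$ of a displacement $f$ is the least constant with
\[
 \Bigl|\int_P\bC e(f):e(\psi)\Bigr|\le\res(f;P)\,\|e(\psi)\|_{L^2(P)}\qquad\text{for all test fields }\psi .
\]
It is a seminorm in $f$, increases with $D$, and vanishes for $f=u^\pm$.

Given a center $x_0'$, a radius $\rho$, and an aspect ratio $h\in(0,1]$, put $x=(x_0'+\rho y,h\rho t)$ and $U=\rho^{-1}(f',hf_3)$. Then
\begin{equation}\label{eq:scaling}
 \nabla f=\begin{pmatrix}\nabla_yU'&h^{-1}\partial_tU'\\ h^{-1}(\nabla_yU_3)^{\mathsf T}&h^{-2}\partial_tU_3\end{pmatrix}.
\end{equation}
Let $e_h(U)$ denote the symmetric part of this matrix, so that $e_h(U)=e(f)$ and $|e(U)|\le|e_h(U)|$. The faces become $|t|=a(y)$, where $a=\delta/(2h\rho)$.

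By a \emph{layer} we mean a domain
\[
 \Omega=\{(y,t):y\in D,\ |t|<a(y)\},\qquad\Lambda^{-1}\le a\le\Lambda,\quad|\nabla a|\le\Lambda,
\]
where $D$ is a fixed disk or annulus. Constants may depend on $D$ and $\Lambda$, but not on $h$. The map $(y,t)\mapsto(y,t/a(y))$ is uniformly bi-Lipschitz onto a cylinder, so the trace and extension theorems hold uniformly, and (K) gives
\begin{equation}\label{eq:korn}
 \|U-\mathfrak r\|_{H^1(\Omega)}\le C\|e_h(U)\|_{L^2(\Omega)} .
\end{equation}
For a test field we may take $\mathfrak r=0$, since \eqref{eq:korn} then bounds the trace of $\mathfrak r$ on the lateral boundary.

Multiplication by a cutoff $\chi(y)$ creates a shear strain of order $1/h$. To cancel it, fix $\zeta\in C_c^\infty(-1/\Lambda,1/\Lambda)$ with integral one, and set
\[
 \overline U(y)=\int\zeta(t)U_3(y,t)\,\rd t,\qquad T_\chi U=(\chi U'-t\overline U\nabla\chi,\ \chi U_3).
\]
Call $(v(y)-t\nabla w(y),w(y))$ a \emph{Kirchhoff--Love field}. Its strain is $\diag(e(v)-tD^2w,0)$ for every $h$. The map $T_\chi$ sends it to the field of the same form generated by $\chi v$ and $\chi w$.

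\begin{lemma}[Strain of the cutoff]\label{lem:cutoff}
For smooth $\chi$ there is an operator $\mathsf L$, bounded uniformly on $L^2(\Omega)$ and independent of $h$, such that
\begin{equation}\label{eq:cutoff}
 \|e_h(T_\chi U)-\chi e_h(U)-\diag(\mathsf LU,0)\|_{L^2(\Omega)}\le C_\chi h\|e_h(U)\|_{L^2(\Omega)} .
\end{equation}
For a Kirchhoff--Love field the left side is zero.
\end{lemma}

\begin{proof}
With $\odot$ the symmetrized tensor product, the in-plane, mixed, and normal entries of $e_h(T_\chi U)-\chi e_h(U)$ are
\[
 (U'-t\nabla\overline U)\odot\nabla\chi-t\overline UD^2\chi,\qquad\frac{U_3-\overline U}{2h}\nabla\chi,\qquad0 .
\]
We have $\|U_3-\overline U\|_{L^2}\le C\|\partial_tU_3\|_{L^2}\le Ch^2\|e_h(U)\|_{L^2}$. Also $\partial_\alpha U_3=2h\,e_h(U)_{\alpha3}-\partial_tU_\alpha$ for $\alpha=1,2$, so integration by parts in $t$ gives
\[
 \partial_\alpha\overline U=\int\dot\zeta\,U_\alpha\,\rd t+2h\int\zeta\,e_h(U)_{\alpha3}\,\rd t .
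\]
Take $\mathsf LU=(U'-t\int\dot\zeta\,U'\,\rd t)\odot\nabla\chi-t\overline UD^2\chi$. The two discarded terms vanish for a Kirchhoff--Love field.
\end{proof}

\begin{lemma}[The core is controlled by an annulus]\label{lem:core}
Let $0<\rho\le r_1/2$ and $0\le\eps\le\rho^2$. Let $f$ be an $H^1$ displacement on $G_\eps(2\rho)$; if $\eps=0$, we require this only away from the origin. There is a field $\psi$ that vanishes near $r=2\rho$, differs from $f$ by a rigid motion on $G_\eps(\rho)$, and satisfies $\|e(\psi)\|_{L^2(G(A_\rho))}\le C\|e(f)\|_{L^2(G(A_\rho))}$. If $\eps>0$, then
\begin{equation}\label{eq:core}
 \|e(f)\|_{L^2(G_\eps(\rho))}\le C\|e(f)\|_{L^2(G(A_\rho))}+C\res(f;G_\eps(2\rho)).
\end{equation}
\end{lemma}

\begin{proof}
Rescale with $x_0'=0$ and $h=\rho$. By \eqref{eq:gap}, $G(A_\rho)$ becomes a layer with uniform $\Lambda$. Let $\mathfrak r$ be given by \eqref{eq:korn} on this layer, and let $\chi$ equal one for $|y|\le5/4$ and zero for $|y|\ge7/4$. Then $T_\chi(U-\mathfrak r)$ defines $\psi$, and \eqref{eq:cutoff} gives the bound. Using $\psi$ as a test field and applying Young's inequality yields \eqref{eq:core}.
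\end{proof}

\subsection{Strong convergence of the strains}

Strains on a layer are extended by zero across the faces.

\begin{lemma}[Compactness]\label{lem:compact}
Let $\Omega_n$ be layers with the same $D$ and $\Lambda$, with $a_n\to a$ uniformly, and let $h_n\to0$. Suppose that $E_n=e_{h_n}(U_n)$ is bounded in $L^2$ and that, for some $\tau_n\to0$,
\begin{equation}\label{eq:almost}
 \Bigl|\int_{\Omega_n}\bC E_n:e_{h_n}(\Psi)\Bigr|\le\tau_n\|e_{h_n}(\Psi)\|_{L^2(\Omega_n)}\qquad\text{for all test fields }\Psi .
\end{equation}
Then a subsequence of $E_n$ converges strongly in $L^2(D_1\times\R)$, for every $D_1\Subset D$, to the field $E=\sS(e(v)-tD^2w)$ on $\Omega=\{y\in D,\ |t|<a\}$. Here $v\in H^1(D;\R^2)$ and $w\in H^2(D)$ solve
\begin{equation}\label{eq:limit}
 \Div(a\,\Cps e(v))=0,\qquad\Div\Div(a^3\Cps D^2w)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Subtract rigid motions by \eqref{eq:korn} and extend $U_n$ to a fixed cylinder with bounded $H^1$ norm. Along a subsequence, $U_n\to U$ weakly in $H^1$ and strongly in $L^2$, and $E_n\rightharpoonup E$ in $L^2$, with $E=0$ outside $\Omega$. Since $e_{i3}(U_n)=O(h_n)$ in $L^2(\Omega_n)$, we have $e_{i3}(U)=0$ in $\Omega$. Thus $U=(v-t\nabla w,w)$ with $v\in H^1$ and $w\in H^2$, and $E'=e(v)-tD^2w$.

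Insert $(h_n\Psi',h_n^2\Psi_3)$ in \eqref{eq:almost}, where $\Psi$ is smooth with compact lateral support. In the limit $\int(\bC E)e_3\cdot\partial_t\Psi=0$. As $\partial_t\Psi$ is arbitrary, $(\bC E)e_3=0$, that is, $E=\sS E'$. Next insert a Kirchhoff--Love test field $\Psi$, whose strain does not depend on $h_n$. This gives
\begin{equation}\label{eq:KLtest}
 \int_\Omega\bC E:e(\Psi)=0,
\end{equation}
which is the weak form of \eqref{eq:limit}.

Finally, let $0\le\chi\in C_c^\infty(D)$. Use $T_\chi U_n$ in \eqref{eq:almost} and $T_\chi U$ in \eqref{eq:KLtest}. Since $\mathsf LU_n\to\mathsf LU$ strongly in $L^2$, Lemma~\ref{lem:cutoff} gives
\[
 \lim_n\int\chi\,\bC E_n:E_n=-\lim_n\int(\bC E_n)':\mathsf LU_n=-\int(\bC E)':\mathsf LU=\int\chi\,\bC E:E .
\]
Together with weak convergence, this proves strong convergence on compact subsets of $D$.
\end{proof}

\section{The membrane and bending equations at contact}

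For the contact profile $a=r^2/2$, the equations \eqref{eq:limit} read
\begin{equation}\label{eq:contact}
 \Div(r^2\Cps e(v))=0,\qquad\Div\Div(r^6\Cps D^2w)=0 .
\end{equation}
Expand $w$ and the polar components of $v$ in Fourier series in the polar angle $\vartheta$. Each frequency $m$ then solves an Euler system. Its solutions are sums of terms $r^{Q-1}$ for $v$, or $r^{Q-2}$ for $w$, where $Q$ is an indicial root; powers of $\log r$ occur only at multiple roots. In both cases the radial energy density of such a term has order $r^{2\Re Q-1}$.

\subsection{The indicial roots}

The next computation is that of \cite[Lemma~5.1 and Proposition~6.4]{LZ26}.

\begin{lemma}[Location of the roots]\label{lem:roots}
We have $0<q\le\sqrt{8/5}$, and $q_0-q_2$ has the sign of $1-5\nu$. Let $Q$ be an indicial root with $\Re Q>0$.

\emph{(a)} For $v$, either $Q>q$, or $Q$ is one of the following simple roots: $Q=q_0$ with $m=0$, for a radial field; $Q=q_2$ with $m=\pm2$; $Q=1$ with $m=\pm1$, for a translation.

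\emph{(b)} For $w$, either $\Re Q>1+q$, or $Q=2$ is the simple root with $m=0$, for a constant.
\end{lemma}

\begin{proof}
The index $q_2$ is positive because $(7-\nu)^2-(\nu^2-30\nu+33)=16(1+\nu)$. It increases with $\nu$ because $(15-\nu)^2>\nu^2-30\nu+33$. The index $q_0$ decreases, and both equal $\sqrt{8/5}$ at $\nu=1/5$. This proves the first sentence.

(a) Put $k=(1-\nu)/2$ and $v=r^{Q-1}e^{\ri m\vartheta}(c_1e_r+\ri c_2e_\vartheta)$. The polar components of $r^2\Cps e(v)$ are a constant multiple of $r^Qe^{\ri m\vartheta}$ times
\begin{gather*}
 S_{rr}=(Q-1+\nu)c_1-\nu mc_2,\qquad S_{\vartheta\vartheta}=(1-\nu+\nu Q)c_1-mc_2,\\
 S_{r\vartheta}=\ri k\bigl(mc_1+(Q-2)c_2\bigr).
\end{gather*}
The equations $(Q+1)S_{rr}-S_{\vartheta\vartheta}+\ri mS_{r\vartheta}=0$ and $(Q+2)S_{r\vartheta}+\ri mS_{\vartheta\vartheta}=0$ become
\[
 \begin{pmatrix}Q^2-k(m^2+4)&m(4k-(1-k)Q)\\ m(4k+(1-k)Q)&k(Q^2-4)-m^2\end{pmatrix}\begin{pmatrix}c_1\\c_2\end{pmatrix}=0 .
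\]
The determinant is $k\,[Q^4-2(m^2+3-\nu)Q^2+m^4+(6\nu-2)m^2+8-8\nu]$, so
\[
 Q^2=m^2+3-\nu\pm\sqrt{8(1-\nu)m^2+(1+\nu)^2}.
\]
For $m=0$ the values are $4$ and $q_0^2$, the latter with $c_2=0$. For $|m|=1$ they are $7-2\nu$ and $1$. For $|m|\ge2$ the larger value exceeds $6$. The smaller equals $q_2^2$ at $|m|=2$ and increases strictly with $m^2\ge4$, since $16(1-\nu)^2<8(1-\nu)m^2$.

(b) Up to a constant factor the operator is $\Delta(r^6\Delta w)-(1-\nu)D^2(r^6):\operatorname{cof}D^2w$. Applying it to $r^{Q-2}e^{\ri m\vartheta}$ and writing $X=Q^2$, we obtain
\begin{equation}\label{eq:bendpoly}
 \bigl(X-(m+2)^2\bigr)\bigl(X-(m-2)^2\bigr)+6(1-\nu)(4+5m^2-X)=0 .
\end{equation}
Note that $(1+q)^2\le(1+\sqrt{8/5})^2<26/5$. For $m=0$ the roots are $X=4$ and $X=10-6\nu>7$. For $|m|=1$ they are $X=9$ and $X=1+3q_0^2$, and the latter exceeds $(1+q_0)^2$ because $q_0>1$. Let $|m|\ge2$. If $X$ is not real, then $(\Re Q)^2\ge\Re X=m^2+7-3\nu>9$. If $X$ is real and $X\le26/5$, then $6(1-\nu)>3$ shows that the left side of \eqref{eq:bendpoly} exceeds
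\[
 (X-m^2)^2+7m^2+28-11X .
\]
This is positive for $|m|\ge3$. For $|m|=2$ it is $X^2-19X+72\ge6/25$. Hence every real root exceeds $26/5$.
\end{proof}

\subsection{Decay modulo the leading modes}

Let $\mathcal P$ be the space of real solutions $v$ of \eqref{eq:contact} that are homogeneous of degree $q-1$ and contain only the frequencies $0,\pm2$. It is finite-dimensional, and we fix a norm $|\cdot|$ on it. It contains the radial mode if $\nu\ge1/5$ and the modes of order two if $\nu\le1/5$. No nonzero element is a rigid motion.

\begin{lemma}[Decay at contact]\label{lem:decay}
There are $\sigma\in(0,1)$ and $C$ with the following property. If $v,w$ solve \eqref{eq:contact} in $0<r<1$ and $re(v),r^3D^2w\in L^2(B_1')$, then for some $p\in\mathcal P$ and all $0<\theta<1/4$,
\[
 \|r\,e(v-p)\|_{L^2(A_\theta)}\le C\theta^{q+\sigma}\|r\,e(v)\|_{L^2(B_1')},\qquad
 \|r^3D^2w\|_{L^2(A_\theta)}\le C\theta^{q+1+\sigma}\|r^3D^2w\|_{L^2(B_1')}.
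\]
\end{lemma}

\begin{proof}
Let $F$ stand for $re(v)$ or $r^3D^2w$. Its frequency components $F_m$ are orthogonal on every centered annulus. On $1/2<r<4$, subtract a rigid motion from $v$ or an affine function from $w$. Korn's or Poincar\'e's inequality and interior regularity then bound $\|F\|_{H^1(A_1)}$ by $C\|F\|_{L^2(1/2<r<4)}$. Apply this to $F_m$, rescale, and sum over dyadic annuli:
\[
 |m|\,\|F_m\|_{L^2(B'_{\tau/2})}\le C\|F_m\|_{L^2(B'_\tau)}\qquad(0<\tau\le1).
\]
For $|m|\ge16C$, iteration gives $\|F_m\|_{L^2(B'_\tau)}\le16\tau^4\|F_m\|_{L^2(B'_1)}$, which is more than we need.

For the finitely many other $m$, the field $F_m$ is a combination of terms of order $r^{Q-1}$, possibly with logarithms. Square integrability leaves only those with $\Re Q>0$. These span a finite-dimensional space, so their coefficients are bounded by $C\|F\|_{L^2(B_1')}$. Translations and constants do not contribute to $F$. Let $p$ collect the terms of $v$ with $Q=q$ and $m=0,\pm2$. By Lemma~\ref{lem:roots}, every remaining term has $\Re Q>q$ in the case of $v$, and $\Re Q>1+q$ in the case of $w$. Choose $\sigma\in(0,1)$ below these finitely many gaps.
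\end{proof}

\section{One iteration for two ranges of scales}

We define two families of patches, each with a space of model fields, and prove one estimate that covers both. Throughout this section a parity, even or odd, is fixed.

\subsection{Patches and model fields}

Write $P_\rho=G(B'_\rho(x_0'))$. Each family has a normalizing factor $n_\rho$, proportional to $\rho^{-s}$, and an error $\omega(\rho)$. We put
\[
 \|E\|_\rho=n_\rho\|E\|_{L^2(P_\rho)},\qquad\res_\rho(f)=n_\rho\res(f;P_\rho).
\]

\smallskip
\noindent\emph{Contact patches.} Here $x_0'=0$ and $\sqrt\eps\le\rho\le r_1/2$. We take $s=q$ in the even case, $s=q+1$ in the odd case, and
\[
 h=\rho,\qquad n_\rho=\rho^{-s},\qquad\omega(\rho)=\rho^\gamma+(\sqrt\eps/\rho)^q .
\]
As $\omega\to0$ we have $h\to0$ and $a\to|y|^2/2$ uniformly. In the odd case the only model field is $W_0=0$. In the even case the model fields are
\[
 W_p=(p_\eps,\,-\eta z\Div p_\eps),\qquad p_\eps=\frac{r^2}H\,p,\qquad p\in\mathcal P .
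\]

\smallskip
\noindent\emph{Local patches.} Here $|x_0'|\le r_1/8$ is arbitrary, $d_0$ and $\delta_0$ are the values of $d$ and $\delta$ at $x_0'$, and $\delta_0\le\rho\le d_0/2$. We take $s=1$ and
\[
 h=\delta_0/\rho,\qquad n_\rho=\delta_0^{-1/2}\rho^{-1},\qquad\omega(\rho)=\rho/d_0+\delta_0/\rho .
\]
Since $d$ is $1$-Lipschitz, \eqref{eq:gap} shows that the rescaled patch is a layer with uniform $\Lambda$, with $a(0)=1/2$ and $|\nabla a|\le C\rho/d_0$. The norm $\|\cdot\|_\rho$ is the $L^2$ norm on this layer. As $\omega\to0$ we have $h\to0$ and $a\to1/2$. The model fields are indexed by symmetric $2\times2$ matrices $p$. With $\xi=x'-x_0'$, they are
\[
 W_p=(p\xi,\,-\eta z\tr p)\quad\text{(even)},\qquad
 W_p=\delta_0^{-1}\bigl(-zp\xi,\ \tfrac12\xi\cdot p\xi+\tfrac\eta2z^2\tr p\bigr)\quad\text{(odd)}.
\]
Their strains are $\sS p$ and $\sS(-tp)$, where $t=z/\delta_0$.

\smallskip
In all cases $W_p$ is linear in $p$, has the chosen parity, and does not depend on $\rho$.

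\begin{lemma}[The model fields are approximate solutions]\label{lem:model}
If $\omega(\rho)$ is sufficiently small, then
\begin{equation}\label{eq:model}
 C^{-1}|p|\le\|e(W_p)\|_\rho\le C|p|,\qquad\res_\rho(W_p)\le C\omega(\rho)|p| .
\end{equation}
For contact patches this also holds at $\eps=0$, for test fields that are rigid near the origin.
\end{lemma}

\begin{proof}
Let $|p|=1$. On a local patch the norm bounds are clear. The stress is $\diag(\Cps p,0)$ or $\diag(-t\Cps p,0)$. In its pairing with a rescaled test field $\Psi$, integration by parts in $y$ leaves only integrals over the faces, with the factor $\nabla a$. By the trace theorem and \eqref{eq:korn}, they are at most $C(\rho/d_0)\|e_h(\Psi)\|_{L^2}$.

Now consider an even contact patch. We have $|\nabla(r^2/H)|\le C\eps rd^{-4}$ and $|D^2p_\eps|\le Cr^{q-1}d^{-2}$. Thus $W_p\in H^1$ when $\eps>0$, and
\begin{equation}\label{eq:Wstrain}
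 e(W_p)=\frac{r^2}H\,\sS e(p)+O\bigl(\eps r^qd^{-4}+r^{q-1}\bigr).
\end{equation}
Integration gives the upper norm bound. It also follows that, in the rescaled variables,
\begin{equation}\label{eq:Wlimit}
 \rho^{2-q}e(W_p)\to\sS e(p)(y)\quad\text{locally uniformly in }y\ne0\text{ as }\omega\to0,
\end{equation}
which gives the lower norm bound.

To bound the residual we compare $\bC e(W_p)$ with an equilibrated stress. Put
\begin{equation}\label{eq:Sigma}
 S=\frac{r^2}\delta\Cps e(p),\qquad b=\frac{S\nabla\delta}\delta,\qquad
 \Sigma=\begin{pmatrix}S&zb\\ zb^{\mathsf T}&\bigl(\frac{\delta^2}8-\frac{z^2}2\bigr)\Div b+\frac\delta4\,b\cdot\nabla\delta\end{pmatrix}.
\end{equation}
Since $\Div(\delta S)=0$, we have $\Div S=-b$. Hence $\Div\Sigma=0$ off the axis. On the faces $z=\pm\delta/2$, the matrix $\Sigma$ annihilates the normals $(-\nabla\delta/2,\pm1)$. By \eqref{eq:gap},
\[
 |S|\le Cr^qd^{-2},\qquad|b|\le Cr^{q+1}d^{-4},\qquad|\Div b|\le Cr^qd^{-4}.
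\]
The flux of $\Sigma$ through the cylinder $r=\tau$ is therefore $O(\tau^{q+1})$. So $\int\Sigma:e(\psi)=0$ for every test field that is bounded near the axis, and by density for every test field if $\eps>0$. Finally, \eqref{eq:gap} and \eqref{eq:Wstrain} give
\[
 |\bC e(W_p)-\Sigma|\le C\bigl(\eps r^qd^{-4}+r^{q+\gamma}d^{-2}+r^{q-1}\bigr).
\]
Square this and integrate against $d^2r\,\rd r$ over $0<r<\rho$. As $0<q<2$ and $\sqrt\eps\le\rho$, the result is at most $C(\eps^q+\rho^{2q+2\gamma})\le C\rho^{2q}\omega(\rho)^2$.
\end{proof}

\subsection{Contraction and iteration}

From now on in this section $\eps>0$. The constants do not depend on $\eps$ or $x_0'$.

\begin{lemma}[One step]\label{lem:step}
There are $\theta\in(0,1/4)$, $\omega_1>0$, and $C$ such that the following holds in both families. If $\omega(\rho)\le\omega_1$ and $f\in H^1(P_\rho)$ has the chosen parity, then for some $p$
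\[
 \|e(f-W_p)\|_{\theta\rho}\le\tfrac12\|e(f)\|_\rho+C\res_\rho(f).
\]
\end{lemma}

\begin{proof}
Fix $\theta$, to be chosen below, and suppose that no $\omega_1,C$ work. Then there are patches with $\omega(\rho_n)\to0$, and fields $f_n$ with $\|e(f_n)\|_{\rho_n}=1$, such that
\begin{equation}\label{eq:contra}
 \|e(f_n-W_p)\|_{\theta\rho_n}>\tfrac12+n\res_{\rho_n}(f_n)\qquad\text{for all }p .
\end{equation}
The choice $p=0$ gives $\res_{\rho_n}(f_n)\le\theta^{-s}/n$. Rescale, and let $E_n=\rho_n^{2-s}e(f_n)$ for contact patches and $E_n=e(f_n)$ for local patches. Then $\|E_n\|_{L^2}=1$ in the variables $(y,t)$, and \eqref{eq:almost} holds.

Apply Lemma~\ref{lem:compact} on $B_1'$ for local patches. For contact patches apply it on the annuli $1/j<|y|<1$ and take a diagonal subsequence; the limits fit together after adding rigid motions. We obtain $E=\sS(e(v)-tD^2w)$ with $\|E\|_{L^2}\le1$. By parity, $D^2w=0$ in the even case and $e(v)=0$ in the odd case.

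For local patches the equations \eqref{eq:limit} have constant coefficients, so $|\nabla e(v)|+|D^3w|\le C$ on $B'_{1/2}$. Take $p=e(v)(0)$ or $p=D^2w(0)$, according to the parity. Strong convergence gives
\[
 \lim_n\|e(f_n-W_p)\|_{\theta\rho_n}\le C\theta .
\]

For contact patches, $v$ and $w$ solve \eqref{eq:contact}, and $re(v)$ and $r^3D^2w$ are bounded in $L^2(B_1')$. Take $p$ from Lemma~\ref{lem:decay} in the even case, and $p=0$ in the odd case. By \eqref{eq:model}, $\res_{\rho_n}(f_n-W_p)\to0$. Use \eqref{eq:core} at the radius $\theta\rho_n$, and then strong convergence and \eqref{eq:Wlimit} over $A_\theta$:
\[
 \limsup_n\|e(f_n-W_p)\|_{\theta\rho_n}\le C\theta^{-s}\|E-\sS e(p)\|_{L^2(y\in A_\theta,\ |t|<|y|^2/2)}\le C\theta^\sigma .
\]
In both cases $C$ is independent of $\theta$. Choosing $\theta$ with $C\theta^\sigma<1/2$ contradicts \eqref{eq:contra}.
\end{proof}

\begin{prop}[Closeness to a model field persists]\label{prop:iteration}
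There are $\omega_0>0$ and $C$ such that the following holds in both families. Let $\rho_k=\theta^k\rho_0$ for $0\le k\le K$, and suppose $\overline\omega:=\omega(\rho_0)+\omega(\rho_K)\le\omega_0$. Let $f$ have the chosen parity and zero residual on $P_{\rho_0}$. Then for every $p_0$ there are $p_1,\dots,p_K$ with
\[
 \sum_{k=0}^K\|e(f-W_{p_k})\|_{\rho_k}+\max_{0\le k\le K}\|e(f-W_{p_0})\|_{\rho_k}
 \le C\bigl(\|e(f-W_{p_0})\|_{\rho_0}+\overline\omega\,|p_0|\bigr).
\]
\end{prop}

\begin{proof}
Since $\omega$ is the sum of an increasing and a decreasing power, $\omega(\rho_k)\le\overline\omega$ and $\sum_k\omega(\rho_k)\le C\overline\omega$. Given $p_k$, apply Lemma~\ref{lem:step} to $f-W_{p_k}$ and put $p_{k+1}=p_k+p$. Write $X_k=\|e(f-W_{p_k})\|_{\rho_k}$ and $X=\sum_kX_k$. By \eqref{eq:model},
\[
 X_{k+1}\le\tfrac12X_k+C\omega(\rho_k)|p_k|,\qquad|p_{k+1}-p_k|\le C(X_k+X_{k+1}).
\]
Summing the second inequality gives $|p_k-p_0|\le CX$. Summing the first then gives
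\[
 X\le2X_0+C\overline\omega\,(|p_0|+X).
\]
For small $\omega_0$ the last term is absorbed. It remains to note that $\|e(f-W_{p_0})\|_{\rho_k}\le X_k+C|p_k-p_0|\le CX$.
\end{proof}

\section{From energy decay to the gradient bound}

We apply Proposition~\ref{prop:iteration} with $p_0=0$, first to contact patches and then to local patches. The rotation is recovered by comparing mean gradients. Write $\langle\cdot\rangle_D$ for the mean over $G(D)$.

\begin{lemma}[Mean gradients]\label{lem:means}
Let $P_\rho$ be a local patch, and let $D_1,D_2\subset B'_\rho(x_0')$ be disks with radii at least $c\rho$. Then for $f\in H^1(P_\rho)$
\[
 |\langle\nabla f\rangle_{D_1}-\langle\nabla f\rangle_{D_2}|\le C_c\,\frac\rho{\delta_0}\,\|e(f)\|_\rho .
\]
If $f$ is even, the factor $\rho/\delta_0$ can be omitted.
\end{lemma}

\begin{proof}
By \eqref{eq:korn}, the gradient of the rescaled field $U$ is within $C\|e(f)\|_\rho$ of a constant matrix in $L^2$. By \eqref{eq:scaling}, the in-plane entries of $\nabla f$ are those of $\nabla U$, and the mixed entries carry the factor $h^{-1}=\rho/\delta_0\ge1$. The last entry is $e_{33}(f)$. For even $f$ the mixed entries are odd in $z$, so their means vanish.
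\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $\|\varphi\|_{C^{2,\gamma}}=1$. The bound away from the neck is \eqref{eq:outer}, and the range of $\beta_\nu$ follows from Lemma~\ref{lem:roots}.

\smallskip
\noindent\emph{From the outer scale to the lateral scale.} Apply Proposition~\ref{prop:iteration} to $u^\pm$ on contact patches, with $\rho_0$ a small constant and $\rho_K$ comparable to a large constant times $\sqrt\eps$. By \eqref{eq:outer}, and since the $L^2$ norm increases with the radius,
\[
 \|e(u^+)\|_{L^2(G_\eps(\rho))}\le C\rho^q,\qquad\|e(u^-)\|_{L^2(G_\eps(\rho))}\le C\rho^{q+1}\qquad(\sqrt\eps\le\rho\le r_1).
\]
The local patch of radius $d_0/2$ about $x_0'$ lies in $G_\eps(2d_0)$. In the local norms we therefore have
\begin{equation}\label{eq:N}
 N^+:=\|e(u^+)\|_{d_0/2}\le Cd_0^{\,q-2},\qquad N^-:=\|e(u^-)\|_{d_0/2}\le Cd_0^{\,q-1}.
\end{equation}

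\smallskip
\noindent\emph{From the lateral scale to the thickness.} Fix $c_0=\min\{1/8,\omega_0/4\}$ and let $|x_0'|\le r_0$. For small $r_0$ and $\eps$ we have $\delta_0/c_0\le c_0d_0$. Take $\rho_0=c_0d_0$, and let $\rho_K$ be the last radius $\theta^k\rho_0$ that is at least $\delta_0/c_0$. Then $\overline\omega\le4c_0$, and Proposition~\ref{prop:iteration} on local patches gives
\[
 \|e(u^\pm)\|_{\rho_k}\le CN^\pm,\qquad\sum_k\|e(u^+-W_{p_k})\|_{\rho_k}\le CN^+ .
\]
Write $\langle\cdot\rangle_k$ for the mean over $P_{\rho_k}$. The even model fields have constant gradients. Lemma~\ref{lem:means}, applied to $u^+-W_{p_k}$ and to $u^-$ at each radius, thus yields
\[
 |\langle\nabla u\rangle_K-\langle\nabla u\rangle_0|\le CN^++CN^-\sum_k\frac{\rho_k}{\delta_0}\le Cd_0^{\,q-2}.
\]

After isotropic dilation by $1/\delta_0$, the last patch has radius and thickness comparable to one, and its faces are uniformly $C^{2,\gamma}$. Subtract a rigid motion by (K) and apply (S). At every point $x=(x_0',z)$ with $|z|\le\delta_0/2$ we obtain
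\[
 |e(u^\pm)(x)|+|\nabla u^\pm(x)-\langle\nabla u^\pm\rangle_K|\le C\|e(u^\pm)\|_{\rho_K}\le CN^\pm .
\]
Hence $|e(u^-)(x)|\le Cd_0^{\,q-1}$ and $|\nabla u(x)-\langle\nabla u\rangle_0|\le Cd_0^{\,q-2}$.

\smallskip
\noindent\emph{The mean rotation.} Move outward from $x_0'$ along a ray from the axis, through points $x_j'$ with $d_j:=d(x_j')=(1+c_0)^jd_0$. Stop at the first index $J$ with $|x_J'|\ge r_0$. The disks $D_j=B'_{c_0d_j}(x_j')$ and $D_{j+1}$ both lie in $B'_{d_j/2}(x_j')$. By Lemma~\ref{lem:means} and \eqref{eq:N} at $x_j'$,
\[
 |\langle\nabla u\rangle_{D_j}-\langle\nabla u\rangle_{D_{j+1}}|\le Cd_j^{\,q-2}.
\]
These bounds sum to at most $Cd_0^{\,q-2}$ because $q<2$. If $\sqrt\eps\le r_0$, then $D_J$ lies in $r>r_0/2$, and $|\langle\nabla u\rangle_{D_J}|\le C$ by \eqref{eq:outer}. Thus $|\nabla u(x)|\le Cd_0^{\,q-2}$. Since $d^{q-2}\asymp(\eps+r^2)^{-\beta_\nu}$, this proves \eqref{eq:upper}.
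\end{proof}

\section{A fixed load attaining the rate}

By Proposition~\ref{prop:iteration}, it suffices to find a load whose solution is close to a leading mode at one fixed radius, for all small gaps. We find it at $\eps=0$ and then use continuity in the gap.

\subsection{The contact problem}

Let $\mathcal X$ consist of the displacements on $M_0$ that are $H^1$ outside $G_0(\tau)$ for every $\tau>0$, vanish on $\partial B_L$, and have strain in $L^2(M_0)$. By \eqref{eq:anchored} it is a Hilbert space for
\[
 (f,\psi)=\int_{M_0}\bC e(f):e(\psi).
\]
Let $u_0$ be the element of $\widehat\varphi+\mathcal X$ with $(u_0,\psi)=0$ for all $\psi\in\mathcal X$.

Subtracting the field of Lemma~\ref{lem:core} makes any $f\in\mathcal X$ rigid near the origin. The change is supported in $r\le2\tau$ and has norm at most $C\|e(f)\|_{L^2(G_0(2\tau))}$, which tends to zero with $\tau$. A field that is rigid near the origin extends across the cavity faces to an element of $H_0^1(B_L)$. Consequently the restrictions of $H_0^1(B_L)$ are dense in $\mathcal X$.

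\begin{lemma}[Continuity in the gap]\label{lem:continuity}
For fixed $\varphi$, the strains $e(u_\eps)$, extended by zero, converge to $e(u_0)$ in $L^2(B_L)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:anchored} and \eqref{eq:outer}, any weak limit is the strain of a field in $\widehat\varphi+\mathcal X$. Each $\psi\in H_0^1(B_L)$ is admissible at every gap, so this field is orthogonal to a dense subspace of $\mathcal X$ and equals $u_0$. The energies converge as well, since
\[
 \int_{M_\eps}\bC e(u_\eps):e(u_\eps)=\int_{M_\eps}\bC e(u_\eps):e(\widehat\varphi)\longrightarrow(u_0,\widehat\varphi)=(u_0,u_0).\qedhere
\]
\end{proof}

\subsection{Runge approximation and the lower bound}

Fix $p\in\mathcal P$ with $|p|=1$, either radial (possible if $\nu\ge1/5$) or of order two (possible if $\nu\le1/5$). We use the even contact patches and their norms.

\begin{prop}[A leading mode at a fixed radius]\label{prop:runge}
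For every sufficiently small $\rho>0$ there is a smooth $\varphi_*$, even and in the angular class of $p$, whose solutions satisfy
\[
 \|e(u_\eps-W_p)\|_\rho\le C\rho^\gamma\qquad\text{for all sufficiently small }\eps\ge0 .
\]
The constant $C$ does not depend on $\rho$.
\end{prop}

\begin{proof}
First let $\eps=0$ and $P=G_0(\rho)$. Let $\mathcal Y$ be the closure in $L^2(P)$ of the space of strains $e(u_0)$ produced by smooth loads. Let $F$ be the component of $e(W_p)$ orthogonal to $\mathcal Y$. Define $Z\in\mathcal X$ by
\begin{equation}\label{eq:Z}
 (Z,\psi)=\int_PF:e(\psi)\qquad(\psi\in\mathcal X),
\end{equation}
so that $\|e(Z)\|_{L^2}\le C\|F\|_{L^2(P)}$.

For any smooth $\widehat\varphi$ supported in the outer collar, take $\psi=u_0-\widehat\varphi$ in \eqref{eq:Z}. The right side vanishes because $F\perp\mathcal Y$, and $(Z,u_0)=0$. Hence $(Z,\widehat\varphi)=0$. The extension of $Z$ by zero outside $B_L$ therefore solves the Lam\'e system in the complement of $\overline{\mathcal D_+^0\cup\mathcal D_-^0\cup P}$. This complement is connected, since the nonempty horizontal sections of the removed set are disks or points. By analyticity, $Z=0$ outside $\overline P$.

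Now take $\psi=\chi W_p$ in \eqref{eq:Z}, where $\chi(r)$ equals one for $r\le\rho$ and vanishes for $r\ge2\rho$. The field $Z$ is a limit in $\mathcal X$ of test fields on $G_0(2\rho)$ that are rigid near the origin. Lemma~\ref{lem:model} thus gives
\[
 \|F\|_{L^2(P)}^2=\int_PF:e(W_p)=\int_P\bC e(W_p):e(Z)\le C\rho^{q+\gamma}\|F\|_{L^2(P)} .
\]
So some smooth load satisfies $\|e(u_0-W_p)\|_\rho\le C\rho^\gamma$. Rotations about the axis, reflections in planes through it, and $\mathsf R$ preserve the problem and the norm. The projection onto the symmetry class of $W_p$ therefore commutes with the solution map and does not increase this norm. Let $\varphi_*$ be the projected load.

As $\eps\to0$, the strain of $W_p$ converges locally uniformly off the axis. By \eqref{eq:model}, its $L^2$ norm on $G_\eps(\tau)$ is $O(\tau^q)$ once $\sqrt\eps/\tau$ is small. Together with Lemma~\ref{lem:continuity}, this shows that $\|e(u_\eps-W_p)\|_\rho$ tends to its value at $\eps=0$.
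\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Take $\rho_0$ small and $C_*$ large, and let $\varphi_*$ be the load of Proposition~\ref{prop:runge} for the radius $\rho_0$. For small $\eps$ choose $K$ with $\theta C_*\sqrt\eps\le\rho_K<C_*\sqrt\eps$. Then $\overline\omega\le C(\rho_0^\gamma+C_*^{-q})$. The solution $u$ is even, so Proposition~\ref{prop:iteration} with $p_0=p$ gives
\[
 \|e(u-W_p)\|_{\rho_K}\le C(\rho_0^\gamma+C_*^{-q}),
\]
with $C$ independent of $\rho_0$ and $C_*$. Fix these two constants so that the right side is less than half the lower bound for $\|e(W_p)\|_{\rho_K}$ in \eqref{eq:model}. For every sufficiently small gap we then have
\[
 \|e(u)\|_{L^2(G_\eps(C_*\sqrt\eps))}\ge c\,\rho_K^q\ge c'\eps^{q/2}.
\]
The volume of $G_\eps(C_*\sqrt\eps)$ is $O(\eps^2)$, so the supremum of $|e(u)|$ there is at least a positive constant times $\eps^{q/2-1}=\eps^{-\beta_\nu}$. This is \eqref{eq:lower}. The statement about the angular class follows from the choice of $p$.
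\end{proof}

\end{document}
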